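\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Equitable orientations of sparse hypergraphs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cohen and Lochet proved a conjecture of Caro, West, and Yuster: an $r$-uniform
hypergraph in which any $p$ vertices lie in at most $k$ edges has a
$p$-equitable orientation once $r$ is large enough. We give a short
self-contained proof, made of one injection and one induction. It shows that
$r\geq 11p^2k$ is enough.
\end{abstract}

\section{Introduction}

Caro, West, and Yuster~\cite{CWY} asked how much survives, in uniform
hypergraphs, of the fact that every graph has an orientation in which indegree
and outdegree differ by at most one at each vertex. In their setting, the
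vertices of each edge are placed at the positions $1,\dots,r$, and one counts
how often a set of vertices lands on a set of positions. Our hypergraphs are
finite.

\begin{definition}
An {\em orientation} $\sigma$ of an $r$-uniform hypergraph $\mathcal H$ consists
of a bijection $\sigma_S:S\to[r]$ for each edge $S$. Given $p$-sets
$U\subseteq V(\mathcal H)$ and $P\subseteq[r]$, we write $d_P(U)$ for the number
of edges $S\supseteq U$ with $\sigma_S(U)=P$. The orientation is
{\em $p$-equitable} if $|d_P(U)-d_{P'}(U)|\leq 1$ for all such $U,P,P'$.
\end{definition}

They showed that such an orientation always exists for $p=1$ and for $p=r-1$,
but not in general. Let $\Delta_p(\mathcal H)$ be the largest number of edges
with $p$ vertices in common. When $r$ is large in terms of $p$ and
$\Delta_p(\mathcal H)$, they used the Local Lemma to bring all the differences
down to at most $2$, and conjectured that $1$ is achievable. This was proved by
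Cohen and Lochet~\cite{CL}. We reprove their theorem, with an explicit threshold.

\begin{theorem}\label{thm:main}
Let $p,k$ be positive integers and let $r\geq 4ep^2k$. Every $r$-uniform
hypergraph $\mathcal H$ with $\Delta_p(\mathcal H)\leq k$ has an orientation in
which $d_P(U)\in\{0,1\}$ for all $p$-sets $U$ and $P$. In particular,
$\mathcal H$ has a $p$-equitable orientation.
\end{theorem}

The proof in~\cite{CL} orients one edge at a time and has two parts. An estimate
on generalized derangements, derived from the Lopsided Local Lemma, shows that
an edge can be oriented unless its neighbours put too much ``pressure'' on one
set of positions. An entropy compression argument then keeps this pressure low.
Both parts become unnecessary if all the edges are oriented at once, and if each
conflict records the positions at which it happens as well as its vertices. We
assume that $V(\mathcal H)$ is disjoint from $[r]$, and we set $n=\binom rp$.

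\begin{definition}
A {\em site} is a pair $(S,z)$ with $S\in\mathcal H$ and $z\in S\cup[r]$. A
{\em collision} is a set of $4p$ sites of the form
$$C=\{S,T\}\times(U\cup P),$$
where $S,T$ are distinct edges, and $U\subseteq S\cap T$ and $P\subseteq[r]$ are
$p$-sets. It {\em occurs} in $\sigma$ if $\sigma_S(U)=\sigma_T(U)=P$. For a set
$X$ of sites, an orientation of $\mathcal H$ is {\em $X$-good} if no collision
$C\subseteq X$ occurs in it. We denote by $N(X)$ the number of $X$-good
orientations.
\end{definition}

A given collision occurs in a fraction $1/n^2$ of all orientations. The
following lemma, proved in Section~\ref{sec:switchings}, says that forbidding
collisions elsewhere cannot increase this fraction.

\begin{lemma}\label{lem:switch}
If a collision $C$ is disjoint from a set $Y$ of sites, then $C$ occurs in at
most $N(Y)/n^2$ of the $Y$-good orientations.
\end{lemma}

What is new here is the choice of collisions as the objects to avoid; the
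techniques used to avoid them are known. Lemma~\ref{lem:switch} adapts the
switching argument of Erd\H{o}s and Spencer~\cite{ES}, which Lu and
Sz\'ekely~\cite{LS} extended to random injections. The induction of
Section~\ref{sec:counting} is a form of the one behind the Local Lemma. We run
it on sets of sites, as Bissacot, Fern\'andez, and
Procacci~\cite[Section~3]{BFP} do following Dobrushin, and we write it as a
count, in the manner of Rosenfeld~\cite{Ros} and of Wanless and Wood~\cite{WW}.
One could instead split each collision into $p!^2$ atomic events and apply the
Lopsided Local Lemma for several permutations
(see~\cite[Section~1.1]{HS}). The proof below relies on none of these results.

\section{Counting}\label{sec:counting}

Let $p,k,r$ and $\mathcal H$ be as in Theorem~\ref{thm:main}. We first observe
that
\begin{equation}\label{eq:degree}
\text{every site belongs to at most } \frac{kp}{r}\,n^2 \text{ collisions.}
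\end{equation}
Indeed, fix a site $(S,z)$. There are $n^2$ pairs of $p$-sets $U\subseteq S$ and
$P\subseteq[r]$. Whether $z$ is a vertex or a position, a fraction $p/r$ of them
satisfy $z\in U\cup P$. For each of these pairs, the second edge $T$ must
contain $U$, which leaves at most $k$ choices.

We now show that adding a site to $X$ loses only a small proportion of the good
orientations.

\begin{lemma}\label{lem:count}
For every set $X$ of sites and every $x\in X$,
$$N(X)\geq\Big(1-\frac1{4p}\Big)N(X\setminus\{x\}).$$
\end{lemma}

\begin{proof}
We use induction on $|X|$, and so assume the statement for all smaller sets.
Write $X'=X\setminus\{x\}$, and let $\mathcal C$ be the (possibly empty) family
of collisions $C$ with $x\in C\subseteq X$. For $C\in\mathcal C$, the set $X'$
is obtained from $X\setminus C$ by adding $4p-1$ sites. Applying the induction
hypothesis to each addition gives
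\begin{equation}\label{eq:chain}
N(X')\geq\Big(1-\frac1{4p}\Big)^{4p-1}N(X\setminus C)\geq\frac1e\,N(X\setminus C).
\end{equation}

The difference $N(X')-N(X)$ counts the orientations that are $X'$-good but not
$X$-good. In such an orientation some $C\in\mathcal C$ occurs, and the
orientation is $(X\setminus C)$-good because $X\setminus C\subseteq X'$. Using
Lemma~\ref{lem:switch} with $Y=X\setminus C$, then \eqref{eq:degree}
and~\eqref{eq:chain}, and finally $r\geq4ep^2k$, we obtain
\[
N(X')-N(X)\;\leq\;\sum_{C\in\mathcal C}\frac{N(X\setminus C)}{n^2}
\;\leq\;\frac{ekp}{r}\,N(X')\;\leq\;\frac1{4p}\,N(X').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every orientation is $\emptyset$-good, so $N(\emptyset)>0$. By
Lemma~\ref{lem:count}, the number $N(X)$ stays positive as the sites are added
to $X$ one after the other. Once they have all been added, we get an orientation
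in which no collision occurs. In it, no two edges send the same $p$-set $U$ onto
the same $P$, which means that $d_P(U)\leq1$.
\end{proof}

\section{Switchings}\label{sec:switchings}

It remains to prove Lemma~\ref{lem:switch}. We do so by moving the vertices of
the collision to arbitrary sets of positions in its two edges.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $C=\{S,T\}\times(U\cup P)$. For each $p$-set $Q\subseteq[r]$, fix a
permutation $\pi_Q$ of $[r]$ that exchanges $P\setminus Q$ with $Q\setminus P$
and fixes all other positions. Then $\pi_Q(P)=Q$, and whenever $\pi_Q(i)\neq i$,
one of $i$ and $\pi_Q(i)$ lies in $P$.

Let $\sigma$ be a $Y$-good orientation in which $C$ occurs, and let
$Q,R\subseteq[r]$ be $p$-sets. Define an orientation $\tau$ by
$$\tau_S=\pi_Q\circ\sigma_S,\qquad \tau_T=\pi_R\circ\sigma_T,\qquad
\tau_E=\sigma_E\ \text{ for every other edge }E.$$
If $\tau_E(v)\neq\sigma_E(v)$ for an edge $E$ and a vertex $v\in E$, then
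$E\in\{S,T\}$, and either $\sigma_E(v)\in P$ (that is, $v\in U$) or
$\tau_E(v)\in P$. So one of the sites $(E,v)$ and $(E,\tau_E(v))$ lies in $C$,
and hence outside $Y$. In other words,
\begin{equation}\label{eq:agree}
\tau_E(v)=\sigma_E(v)\quad\text{whenever }(E,v)\in Y\text{ and }(E,\tau_E(v))\in Y.
\end{equation}
If a collision $D\subseteq Y$ occurred in $\tau$, then \eqref{eq:agree} would
apply to both of its edges $E$ and to each of its $p$ vertices $v$, so $D$ would
also occur in $\sigma$. Therefore $\tau$ is $Y$-good.

Finally, the map $(\sigma,Q,R)\mapsto\tau$ is injective: from $\tau$ we read
$Q=\tau_S(U)$ and $R=\tau_T(U)$, and we recover $\sigma$ by undoing $\pi_Q$ and
$\pi_R$. Since there are $n^2$ pairs $(Q,R)$, there are at most $N(Y)/n^2$
orientations $\sigma$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFP}
R.~Bissacot, R.~Fern\'andez, and A.~Procacci.
On the convergence of cluster expansions for polymer gases.
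{\em J. Stat. Phys.}, 139(4):598--617, 2010.

\bibitem{CWY}
Y.~Caro, D.~West, and R.~Yuster.
Equitable hypergraph orientations.
{\em Electron. J. Combin.}, 18(1):\#P121, 2011.

\bibitem{CL}
N.~Cohen and W.~Lochet.
Equitable orientations of sparse uniform hypergraphs.
{\em Electron. J. Combin.}, 23(4):\#P4.31, 2016. arXiv:1605.06321.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer.
Lopsided Lov\'asz Local Lemma and Latin transversals.
{\em Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{HS}
D.~G. Harris and A.~Srinivasan.
A constructive algorithm for the Lov\'asz Local Lemma on permutations.
In {\em Proceedings of SODA}, 2014. Extended version: arXiv:1612.02663.

\bibitem{LS}
L.~Lu and L.~Sz\'ekely.
Using Lov\'asz Local Lemma in the space of random injections.
{\em Electron. J. Combin.}, 14(1):\#R63, 2007.

\bibitem{Ros}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
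{\em Electron. J. Combin.}, 27(3):\#P3.43, 2020.

\bibitem{WW}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph colouring.
arXiv:2008.00775, 2020.

\end{thebibliography}

\end{document}
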